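\documentclass[aps,prb,reprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Self-sustained matter wave emission and optimal current gain in an atomtronic transistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An approximate many-body theory predicts that interactions turn the triple-well atomtronic transistor into a matter-wave oscillator with current gain. Recent Gross-Pitaevskii simulations found only single-particle resonances. We prove that the one-dimensional Gross-Pitaevskii equation does contain an interaction-driven oscillator. For any excited level of a suitably tuned, nearly harmonic gate between opaque barriers, we construct a state that grows from an arbitrarily small seed and emits at the gate frequency for arbitrarily many gate lifetimes. Its transmission can be brought arbitrarily close to one, over arbitrarily many linewidths of that level, in a potential whose noninteracting resonances all transmit arbitrarily little. We also bound the current gain in terms of the drain branching ratios of the gate levels. For three resonant levels the bound is sharp and gives the exact condition for gain to be possible.
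\end{abstract}
\maketitle

\section{Introduction}

Atomtronic circuits guide ultracold atoms in the way that electronic circuits guide charge \cite{Amico}. Their basic active element is the transistor, in which two barriers separate a source, a narrow gate, and a drain \cite{Caliga}. A central question is whether this device can turn a steady supply of atoms into a coherent oscillating output.

Anderson \cite{Anderson} proposed that it can. In his theory a condensate oscillates in the gate and, through collisions, couples two higher levels that communicate with the source and the drain. The predicted results are emission at the gate frequency, a broadened tunneling window, and current gain. The oscillating condensate is an ansatz, and its formation and stability were explicitly left open. Dowarah \emph{et al.} \cite{Dowarah} tested these predictions by simulating the Gross-Pitaevskii equation (GPE). They saw a spectral peak at the gate frequency, but neither gain nor broadening. Transport and coherence were both best without interactions. They attributed the emission to single-particle resonances and asked which picture is correct.

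Several related effects are known. Condensate flow through a double barrier is bistable, and its resonant branch can be reached with a potential ramp \cite{Paul} or a momentum chirp \cite{Mamaev}. The resonant state of Ref.~\cite{Paul} was found to be dynamically unstable. Truncated Wigner simulations show collisional transfer between the levels of such a resonator \cite{Dujardin}. Collisions that send one atom down a level and another up are the gain mechanism of early atom-laser models \cite{Holland}. With a coherent pump, the corresponding three-mode equations are those of the Kerr parametric oscillator. Its threshold, pump clamping, and complete conversion in an optimal design are known in optics \cite{Matsko,Zeng}. We build on this mechanism. What must be shown is that it arises from the conservative GPE, and that it starts and remains stable when mean-field shifts far exceed the pump linewidth.

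In this work we prove that all three predicted effects occur in the GPE. Given a gate level $m\ge1$ and a tolerance $\delta>0$, we construct triple wells with the following properties in the limit of opaque barriers.
\begin{enumerate}
\item Without interactions, every resonance transmits less than a fraction $\delta$ of the incident flux, and any beat in the drain dies out.
\item With repulsive interactions, an arbitrarily small seed can be grown into a stable oscillating state. The drain density then oscillates at the gate frequency under a constant monochromatic input.
\item This state transmits more than $1-\delta$ of the flux. It does so over a range of source chemical potentials wider than $1/\delta$ linewidths of level $m$.
\end{enumerate}
We also find the largest possible current gain. The analysis is at zero temperature, and the source is a long, dilute condensate moving toward the gate, as in Ref.~\cite{Paul}. We do not claim that the particular potential and source simulated in Ref.~\cite{Dowarah} lie in this regime.

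\section{Model}

\subsection{The Gross-Pitaevskii equation}

With $\hbar$ and the atomic mass set to one, the GPE is
\begin{equation}
i\partial_t\psi=-\tfrac12\partial_x^2\psi+V\psi+\epsilon^2\lambda|\psi|^2\psi .
\label{gpe}
\end{equation}
The potential is real. The interaction acts everywhere, with $\lambda\ge0$ proportional to the scattering length $a_s$. The small parameter $\epsilon$ measures the tunneling amplitude, so gate lifetimes are of order $\epsilon^{-2}$. A dot denotes a derivative with respect to the slow time $\tau=\epsilon^2t$.

The gate and its barriers occupy $\mathcal G=[x_S,x_D]$. Outside, $V$ equals the constant $V_S$ in the source and $V_D$ in the drain. Let $H_{\mathcal G}=-\frac12\partial_x^2+V$ on $\mathcal G$ with Neumann boundary conditions, as in $R$-matrix theory \cite{Wigner}. We use three conditions as $\epsilon\to0$, and realize them in Sec.~\ref{sec:potential}.
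\begin{enumerate}
\item[(i)] $V$ is bounded for each $\epsilon$ and uniformly bounded below. On the unit intervals at the two ends of $\mathcal G$, $V\ge\kappa^2/2$ with $\kappa\to\infty$.
\item[(ii)] $H_{\mathcal G}$ has real normalized eigenfunctions $\phi_k$ with energies $\mu+k\omega+\epsilon^2d^0_k$. Here $k$ runs over a finite set $\mathcal K$ of integers containing $0$. The rest of the spectrum stays a fixed distance from $\mu+k\omega$ for all $k\in\mathcal K'=\mathcal K+\mathcal K-\mathcal K$.
\item[(iii)] The numbers $\mu$, $\omega$, $d_k^0$, the quartic overlaps of the $\phi_k$, and $s_k^X=\phi_k(x_X)/\epsilon$ converge, where $X=S,D$. In the limit $\omega>0$, $\mu>V_S$, and $\mu+k\omega\ne V_X$ for $k\in\mathcal K$.
\end{enumerate}
The gate frequency is $\omega$, and $k=0$ labels the level fed by the source. The velocity $v_k^X=\sqrt{2(\mu+k\omega-V_X)}$ is positive for an open channel and positive imaginary for a closed one. Define
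\begin{gather}
\gamma_k^X=\tfrac12(s_k^X)^2\,\mathrm{Re}\,v_k^X,\qquad \gamma_k=\gamma_k^S+\gamma_k^D,\nonumber\\
d_k=d_k^0+\tfrac12\sum_X(s_k^X)^2\,\mathrm{Im}\,v_k^X .
\end{gather}

\subsection{Reduction to the gate levels}
\label{sec:reduction}

Let the incident wave have a smooth envelope $A(\tau)$ with compact support in $\tau>0$. Let $a_k(\tau)$ solve
\begin{gather}
\dot a_k=-(\gamma_k+id_k)a_k-i\lambda\langle\phi_k,\mathcal N_k\rangle+\delta_{k0}f,
\label{modes}\\
\mathcal N_k=\sum_{j+l-p=k}a_ja_l\bar a_p\,\phi_j\phi_l\phi_p,\qquad f=v_0^Ss_0^SA .\nonumber
\end{gather}
Define $\Psi_0=\sum_ke^{-i(\mu+k\omega)t}\psi_k$, where $\psi_k=a_k\phi_k$ in $\mathcal G$. At distance $y$ from $\mathcal G$ in region $X$, set
\begin{equation}
\frac{\psi_k}{\epsilon}=A_k^X\Big(\tau+\frac{\epsilon^2y}{v}\Big)e^{-ivy}+B_k^X\Big(\tau-\frac{\epsilon^2y}{v}\Big)e^{ivy},
\label{leads}
\end{equation}
with $v=v_k^X$. Here $A_0^S=A$ and the other $A_k^X$ vanish. The outgoing envelope is $B_k^X=s_k^Xa_k-A_k^X$, and it is zero at negative arguments. In a closed channel its argument is simply $\tau$.

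\emph{For every fixed $\tau_1$, any solution of Eq.~\eqref{gpe} with uniformly bounded energy and $\|\psi-\Psi_0\|_{L^2}\to0$ at $t=0$ satisfies}
\begin{equation}
\sup_{0\le t\le\tau_1/\epsilon^2}\|\psi-\Psi_0\|_{L^2(\mathbb R)}\to0\qquad(\epsilon\to0).
\label{approx}
\end{equation}

To prove this we correct $\Psi_0$ until it solves the GPE up to $o(\epsilon^2)$ and then apply Gronwall's inequality, a standard strategy for amplitude equations \cite{KSM}.

Shift the energy so that $V\ge1$, and let $\|u\|_*^2=\int_{\mathcal G}(\frac12|u'|^2+V|u|^2)$. This norm controls $\sup|u|$, so the $\phi_k$ are uniformly bounded. On the unit interval next to $x_X$ we have $|u(x_X)|^2\le\|u\|^2+2\|u\|\|u'\|$. Condition (i) then gives $|u(x_X)|^2\le6\|u\|_*^2/\kappa$.

For $k\in\mathcal K$, let $Q_k$ be the inverse of $H_{\mathcal G}-\mu-k\omega$ with $\phi_k$ projected out. For $k\in\mathcal K'\setminus\mathcal K$, let it be the full inverse. By (ii), $Q_k$ is uniformly bounded from the dual of $\|\cdot\|_*$ to $\|\cdot\|_*$. Hence
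\begin{gather*}
R_k^{XY}\equiv\tfrac12(Q_k\delta_{x_Y})(x_X)=O(\kappa^{-1}),\\
(Q_k\mathcal N_k)(x_X)=O(\kappa^{-1/2}).
\end{gather*}

Redefine the outgoing envelopes by the linear system
\begin{gather*}
A_k^X+B_k^X=s_k^Xa_k+\sum_YR_k^{XY}j_k^Y,\\
j_k^X=iv_k^X(B_k^X-A_k^X).
\end{gather*}
This changes them by $O(\kappa^{-1})$. For $k\notin\mathcal K$ put $a_k=B_k^X=j_k^X=0$. Inside $\mathcal G$, add to each harmonic $k\in\mathcal K'$ the correction
\begin{equation*}
\chi_k=Q_k\Big[\frac\epsilon2\sum_Xj_k^X\delta_{x_X}-\epsilon^2\lambda\mathcal N_k\Big].
\end{equation*}
It has $\|\chi_k\|_*=O(\epsilon)$ and outward slope $\epsilon j_k^X$ at $x_X$. Substitution in Eq.~\eqref{gpe} leaves in $\mathcal G$ a residual of $L^2$ norm $O(\epsilon^3)$, plus, for $k\in\mathcal K$, the term
\begin{equation*}
\epsilon^2\phi_k\Big[i\dot a_k-d_k^0a_k+\tfrac12\sum_Xs_k^Xj_k^X-\lambda\langle\phi_k,\mathcal N_k\rangle\Big].
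\end{equation*}
Since $j_k^X=iv_k^X(s_k^Xa_k-2A_k^X)+O(\kappa^{-1})$, the bracket is $o(1)$ by Eq.~\eqref{modes}.

Outside $\mathcal G$, smooth the wave fronts by continuing each $B$ linearly to negative arguments and cutting it off over an interval of length $\epsilon$. This changes the field by $O(\epsilon^{1/2})$ in $L^2$ and gives $\|B''\|_{L^2}=O(\epsilon^{-3/2})$. An open channel leaves the residuals $\epsilon^5A''/2v^2$ and $\epsilon^5B''/2v^2$, of $L^2$ norm $O(\epsilon^{5/2})$. A closed channel leaves $O(\epsilon^3)$, and the nonlinear term leaves $O(\epsilon^4)$. At $x_X$ the values on the two sides differ by $O(\epsilon^2\kappa^{-1/2})$ and the slopes by $O(\epsilon^3)$. We remove these jumps by adding multiples of fixed, smooth, compactly supported profiles outside $\mathcal G$, at a cost of $o(\epsilon^2)$.

The corrected field $\Psi$ is uniformly bounded, is within $o(1)$ of $\Psi_0$, and has residual $o(\epsilon^2)$ in $L^2$. Its energy is bounded, so $\Psi(\cdot,0)$ is itself an admissible initial state. The GPE is globally well posed in $H^1$ and conserves norm and energy \cite{Cazenave}. For $\lambda\ge0$ these conservation laws bound $\sup|\psi|$ uniformly. Duhamel's formula therefore gives, for $e(t)=\|\psi-\Psi\|_{L^2}$,
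\begin{equation*}
e(t)\le e(0)+\int_0^t\big[O(\epsilon^2)\,e(t')+o(\epsilon^2)\big]dt' .
\end{equation*}
Gronwall's inequality proves Eq.~\eqref{approx}.

The drain wave has $L^2$ norm of order one, so Eq.~\eqref{approx} determines it with vanishing relative error. Write $n_k=|a_k|^2$. Cross terms between different velocities integrate to $o(1)$, and the incident and drain currents per unit $\tau$ are
\begin{equation}
I_{\rm in}=\frac{|f|^2}{2\gamma_0^S},\qquad I_D=\sum_k2\gamma_k^Dn_k .
\end{equation}

\subsection{The transistor potential}
\label{sec:potential}

We take $\mathcal K=\{-,0,+\}$, corresponding to gate levels $m-1$, $m$, and $m+1$. The interaction enters through
\begin{gather*}
U_{jk}=\lambda\int\phi_j^2\phi_k^2,\qquad K=\lambda\int\phi_0^2\phi_+\phi_-,\\
w=2U_{0-},\qquad h=2w-U_{--}-2U_{+-}.
\end{gather*}
For $\lambda>0$ we will need
\begin{equation}
K>0,\qquad h>0,\qquad 2U_{00}>w .
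\label{ineq}
\end{equation}

These inequalities hold for the harmonic oscillator functions $u_j$ at every $m\ge1$. Put $O_{jk}=\sqrt{2\pi}\int u_j^2u_k^2$. Mehler's formula gives $\sum O_{jk}p^jq^k=[(1-p)(1-q)(1-pq)]^{-1/2}$, so
\begin{equation*}
O_{jk}=\sum_{l=0}^{\min(j,k)}c_lc_{j-l}c_{k-l},\qquad c_l=4^{-l}\binom{2l}{l}.
\end{equation*}
Since $c_l/2\le c_{l+1}<c_l$, we have $O_{m-1,m-1}\le2O_{m-1,m}$ and $O_{m-1,m+1}<O_{m-1,m}$. This gives $h>0$. Next, using $c_j\le\frac12$ for $j\ge1$ and $\sum_{j=0}^lc_jc_{l-j}=1$,
\begin{equation*}
O_{mm}-O_{m,m-1}=c_m-\sum_{j=1}^mc_{m-j}c_j(c_{j-1}-c_j)\ge\frac{c_m}2 .
\end{equation*}
This gives $2U_{00}>w$.

For $K$, multiply $\sqrt2u_m'=\sqrt m\,u_{m-1}-\sqrt{m+1}\,u_{m+1}$ by $u_m^2u_{m-1}$, and multiply $(u_mu_{m-1})'=\sqrt{2m}(u_{m-1}^2-u_m^2)$ by $u_m^2$. Integrating both, the second by parts, yields $\sqrt{m+1}\,K=\sqrt m\,(w-U_{00})$. Moreover,
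\begin{equation*}
2O_{m,m-1}-O_{mm}=\sum_{j=1}^mc_{m-j}c_j(2c_{j-1}-c_j)-c_m .
\end{equation*}
This equals $1/4$ for $m=1$ and $15/64$ for $m=2$. For $m\ge3$ it is positive, because the first three terms exceed $(\frac34+\frac{15}{64}+\frac{35}{256})c_m>c_m$. Thus $K>0$.

We now detune the neighboring levels. The $u_j^2$ are linearly independent on any interval. We can therefore choose even, smooth, compactly supported $W_1,W_2$ with the following averages for $|j-m|\le3$. The integral $\int W_1u_j^2$ is $\delta_{jm}$, and $\int W_2u_j^2$ is $1$ for $|j-m|=2,3$ and $0$ otherwise. The gate potential is
\begin{equation*}
V=\tfrac12x^2+\vartheta_1W_1+\vartheta_2W_2,\qquad |x|<x_G,
\end{equation*}
with $|\vartheta_1|\le\vartheta_2\ll1$.

On the whole line, perturbation theory shows that the mismatch $E_{m+1}+E_{m-1}-2E_m$ has slope close to $-2$ in $\vartheta_1$ and a unique zero, at $\vartheta_1=O(\vartheta_2^2)$. At this zero the energies $\mu\pm2\omega$ and $\mu\pm3\omega$ are at least $\vartheta_2/2$ from the spectrum, and Eq.~\eqref{ineq} holds by continuity. All of this remains true with hard walls at $\pm x_G$ if $x_G$ is large. We fix such $\vartheta_2$ and $x_G$.

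Replace the walls by rectangular barriers of height $\kappa_X^2/2$ and width $\ell_X$, where
\begin{equation*}
\kappa_X^2=\frac L{\alpha_X},\qquad \ell_X=\frac{L+\zeta_X}{\kappa_X},\qquad \epsilon=\frac{e^{-L}}{\sqrt L}.
\end{equation*}
Here $\alpha_X>0$ and $\zeta_X$ are fixed and $L\to\infty$. An eigenfunction of $H_{\mathcal G}$ with energy $E$ has outward logarithmic derivative $-\kappa_E\tanh\kappa_E\ell_X$ at the gate edge, where $\kappa_E=(\kappa_X^2-2E)^{1/2}$. The low levels therefore converge to the hard-wall levels. By the intermediate value theorem we can choose $\vartheta_1(L)$ so that the mismatch is any prescribed multiple of $\epsilon^2$. With suitable definitions of $\mu$ and $\omega$, we obtain $d_0=d_-=0$ and any prescribed $d_+$.

The value at the outer edge of a barrier is the slope at the gate edge divided by $\kappa_E\sinh\kappa_E\ell_X$, up to sign. Also $\kappa_E\ell_X=L+\zeta_X-\alpha_XE+o(1)$. Taking $V_D=0$ and $V_S=m$, conditions (i)--(iii) hold, and
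\begin{equation}
\gamma_k^X=Z_X\,\phi_k'(x_G)^2\,q_X^{\,k}\,\mathrm{Re}\,v_k^X .
\label{rates}
\end{equation}
The constants $Z_X>0$ and $q_X=e^{2\alpha_X\omega}>1$ can be chosen freely. For any other level of energy $E$, the same formula holds with $k=(E-\mu)/\omega$.

We write
\begin{equation*}
\gamma=\gamma_0,\quad \gamma_\pm=\Gamma\eta^{\mp1},\quad \beta_k=\gamma_k^D/\gamma_k,\quad\beta=\beta_0 .
\end{equation*}
The branching ratio $\beta_k$ is the fraction of atoms leaving level $k$ that enter the drain. Level $m-1$ lies below the source floor, so $\beta_-=1$. Any $\beta\in(0,1)$ is available. Letting $q_D\to\infty$ at fixed $Z_X$ and $r=q_S/q_D$ sends $\eta\to0$ while $\gamma$, $\Gamma$, and all $\beta_k$ stay fixed. Below, $\eta$ and the input are always chosen first, and $\epsilon\to0$ is taken last.

\section{Results}

\subsection{Limit on the current gain}

Consider Eq.~\eqref{modes} for any finite $\mathcal K$, with all $\gamma_k>0$, $\beta>0$, and $|f(\tau)|\le F$. Without interactions, the amplitudes with $k\ne0$ decay as $e^{-\gamma_k\tau}$, so any beat at the gate frequency is transient. The largest steady current and transmission are then
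\begin{equation*}
I_0=2\beta F^2/\gamma,\qquad \mathcal T_0=4\beta(1-\beta).
\end{equation*}
We define the gain as $G=\langle I_D\rangle/I_0$, where the brackets denote any limit point of long-time averages. Let
\begin{equation*}
b=\max_{k>0>l}\frac{|l|\beta_k+k\beta_l}{k+|l|},
\end{equation*}
with $b=0$ if $\mathcal K$ has no such pair. For three levels, $b=(\beta_++\beta_-)/2$.

\emph{For every interaction strength and every solution,}
\begin{equation}
G\le G_{\max}=\begin{cases}1,& b\le2\beta,\\[2pt] \dfrac{b^2}{4\beta(b-\beta)},& b>2\beta .\end{cases}
\label{bound}
\end{equation}

The proof uses balance relations of the Manley-Rowe type \cite{Manley}. Collisions conserve $\sum n_k$ and $\sum kn_k$, and damping keeps both bounded. The mean outflows $J_k=2\gamma_k\langle n_k\rangle$ therefore satisfy
\begin{equation}
\sum_kJ_k=2\,\mathrm{Re}\langle\bar fa_0\rangle\le2F\langle n_0\rangle^{1/2},\quad \sum_kkJ_k=0 .
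\label{balance}
\end{equation}
Put $\xi=\gamma\langle n_0\rangle^{1/2}/F$. In units of $2F^2/\gamma$ we have $J_0=\xi^2$ and $\sum_{k\ne0}J_k\le\xi(1-\xi)$, so $0\le\xi\le1$. By the second relation, the sideband outflow splits into pairs $k>0>l$ with fluxes in the ratio $|l|:k$. At most a fraction $b$ of it reaches the drain. Hence $\beta G\le\beta\xi^2+b\xi(1-\xi)$, and maximizing over $\xi$ gives Eq.~\eqref{bound}.

The bound also holds for the master equation obtained by quantizing Eq.~\eqref{modes}, with jump operators $\sqrt{2\gamma_k}\,\hat a_k$. The two conservation laws are then operator identities, and $|\langle\hat a_0\rangle|^2\le\langle\hat a_0^\dagger\hat a_0\rangle$.

\subsection{Self-sustained oscillation in the gate well}
\label{sec:osc}

We return to three levels, assume Eq.~\eqref{ineq}, and write $d_+=d/\eta$. Let $f=Fe^{-i\int\Delta\,d\tau}$, so that the incident atoms have chemical potential $\mu+\epsilon^2\Delta$. In the frame of the drive,
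\begin{align}
\dot a_0&=-(\gamma+i\theta_0)a_0-2iK\bar a_0a_+a_-+F,\nonumber\\
\dot a_\pm&=-(\gamma_\pm+i\theta_\pm)a_\pm-iKa_0^2\bar a_\mp,
\label{triad}
\end{align}
where $\theta_k=d_k-\Delta+2\sum_jU_{kj}n_j-U_{kk}n_k$.

An oscillating state has constant $a_0$ and nonzero $a_\pm\propto e^{\mp i\nu\tau}$. Multiplying the moduli of the two sideband equations gives $Kn_0\ge\Gamma$, and Eq.~\eqref{balance} gives $\gamma^2n_0<F^2$. Such a state therefore requires the usual parametric threshold,
\begin{equation}
F^2>F_{\rm th}^2=\gamma^2\Gamma/K\propto1/a_s .
\label{threshold}
\end{equation}

For $z\ge0$ define
\begin{gather}
D=d-hz,\qquad P=\sqrt{\Gamma^2+D^2}/K,\nonumber\\
\rho=2z\Gamma/P,\qquad\sigma=-2zD/P,
\end{gather}
and let $\mathcal R$ be the connected set of $(z,\Theta)$ with $z\ge0$, $\Theta>0$, and $\Theta+2\sigma\ge0$.

\emph{On any compact subset of $\mathcal R$, for all sufficiently small $\eta$, each point with $z>0$ gives an oscillating state with}
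\begin{gather}
n_-=z/\eta,\qquad n_0=P+O(\eta),\qquad n_+=\eta z,\nonumber\\
\Delta=wz/\eta+U_{00}P+\sigma-\Theta,\label{state}\\
F^2=P\big[(\gamma+\rho)^2+\Theta^2\big]+O(\eta).\nonumber
\end{gather}
\emph{This state is exponentially stable, apart from the free phase of the oscillation.}

Here $\rho$ is the collisional loss rate of the pumped level, and $\Theta$ is its remaining detuning from the source. To prove the statement, remove the free phase by writing $a=a_0$, $N=n_-$, and $a_+=\eta C\bar a_-$. Equation~\eqref{triad} becomes exactly
\begin{align}
\dot a&=-(\gamma+i\theta_0)a-2iK\eta N\bar aC+F,\nonumber\\
\eta\dot C&=-\big[\Gamma(1-\eta^2)+i\eta(\theta_++\theta_-)\big]C\nonumber\\
&\quad-iKa^2-i\eta^2K\bar a^2C^2,\label{five}\\
\dot N&=2\eta N\big[K\,\mathrm{Im}(a^2\bar C)-\Gamma\big].\nonumber
\end{align}
With $N$ and $\Delta$ as in Eq.~\eqref{state}, we have $\eta(\theta_++\theta_-)=D+O(\eta)$. Choose $a$ real, allowing $F$ a phase that a global rotation removes.

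At $\eta=0$ the second equation gives $C=-iKa^2/(\Gamma+iD)$. The bracket in the third becomes $\Gamma(|a|^4/P^2-1)$, which has a simple zero at $a=\sqrt P$. The implicit function theorem continues this solution smoothly to small $\eta$, uniformly on compact sets. The first equation then fixes $F=(\gamma+\rho+i\Theta)\sqrt P+O(\eta)$. Finally, $\gamma_+n_+=\gamma_-n_-$ by Eq.~\eqref{balance}.

Now linearize Eq.~\eqref{five} at fixed $F$ and $\Delta$, in the variables $\delta a=p_1+ip_2$, $\delta C$, and $\delta N$. The coefficients on the right-hand side are smooth in $\eta$. Two eigenvalues are $-(\Gamma\pm iD)/\eta+O(1)$. The other three converge to those obtained by eliminating $\delta C$:
\begin{align*}
\dot p_1&=-(\gamma+3\rho)p_1+\Theta p_2,\\
\dot p_2&=-(\Theta+2\sigma+2U_{00}P)p_1-(\gamma+\rho)p_2-w\sqrt P\,\delta N,\\
\delta\dot N&=4\rho\sqrt P\,p_1 .
\end{align*}
The characteristic polynomial is $\Lambda^3+e_2\Lambda^2+e_1\Lambda+e_0$, with
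\begin{align*}
e_2&=2\gamma+4\rho,\qquad e_0=4wP\rho\Theta=8w\Gamma\Theta z,\\
e_1&=(\gamma+\rho)(\gamma+3\rho)+\Theta(\Theta+2\sigma)+2U_{00}P\Theta .
\end{align*}
All three coefficients are positive on $\mathcal R$ for $z>0$. By Eq.~\eqref{ineq},
\begin{equation}
e_2e_1>8U_{00}P\rho\Theta>e_0 .
\end{equation}
The Routh-Hurwitz criterion gives stability for $z$ bounded away from zero.

Near $z=0$, four eigenvalues stay strictly in the left half-plane and the fifth is real. The $N$ row of the Jacobian $M$ contains the exact factor $z$, so
\begin{equation}
\det M=-\eta^{-2}z\big[8w\Gamma\Theta(\Gamma^2+D^2)+O(\eta)\big].
\label{det}
\end{equation}
The product of the four stable eigenvalues is positive. The fifth is therefore negative for all small $z>0$, which completes the proof.

\subsection{Onset from an empty gate}
\label{sec:onset}

\emph{For small $\eta$, each of these states can be reached from $a_0=a_+=0$ and any sufficiently small seed $a_-\ne0$, by varying $F$ and $\Delta$ for a finite time and then holding them fixed.}

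Join the target to $(0,\Theta_0)$ by a curve in $\mathcal R$ that otherwise has $z>0$. Take $\Theta_0>U_{00}P(0)$, so that $\Delta<0$ at that end. Fix $\eta$ small enough for the whole curve. We proceed in three steps.
\begin{enumerate}
\item At $z=0$ the Jacobian has one zero eigenvalue and a stable $4\times4$ block $M_4$ in the variables $(a,C)$. By the center manifold theorem \cite{Carr}, nearby motion reduces to $\dot N=Ng(N;F,\Delta)$. The Schur complement formula and Eq.~\eqref{det} give
\[
\partial_Ng=\lim_{z\to0}\frac{\det M}{N\det M_4}<0 .
\]
The bifurcation is therefore transcritical, and the hyperplane $N=0$ is invariant. Set $F$ and $\Delta$ to their values at a point of the curve with very small $z>0$. Every orbit with $N>0$ in a fixed neighborhood of the bifurcation point then converges to the oscillating state.

\item The seeded orbit enters this neighborhood. On $N=0$, the equation for $a$ is a planar flow with bounded orbits and divergence $-2\gamma$. Its fixed point is unique, because $n_0[\gamma^2+(U_{00}n_0-\Delta)^2]$ is increasing for $\Delta<0$. The theorems of Bendixson and Poincar\'e-Bendixson show that $a$ converges to it. The disk $|\eta C|\le1$ is invariant, since $d|\eta C|^2/d\tau=-2(\gamma_+-\gamma_-)$ on its boundary. Within the disk the equation for $C$ contracts at a rate of at least $\gamma_+-\gamma_--2KF^2/\gamma^2$, which is positive for small $\eta$. So $C$ converges to its stationary value as well. By continuity, the orbit with a small $N(0)>0$ enters the neighborhood of step 1.

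\item The rest of the curve is a compact family of exponentially stable fixed points. Their basins contain balls of a common radius. Finitely many small steps in $F$ and $\Delta$, each followed by a long enough wait, lead to the target. By continuity, these steps and the initial switch-on can be smoothed.
\end{enumerate}
This schedule defines an incident envelope $A$, which we cut off after an arbitrary time $\tau_1$. By Eq.~\eqref{approx}, the solution of the full GPE follows it up to $t=\tau_1/\epsilon^2$.

\subsection{Effect of source chemical potential on the drain current}

The oscillating state carries the current
\begin{equation}
I_D=2\beta\gamma P+4b\Gamma z+O(\eta)=2P(\beta\gamma+b\rho)+O(\eta).
\label{current}
\end{equation}

First take equally spaced levels, $d=0$, and any fixed $F>F_{\rm th}$. Then $\sigma\ge0$, and $P(\gamma+\rho)^2$ increases with $z$ from $F_{\rm th}^2$ to infinity. It equals $F^2$ at a single $z_{\max}$. For each $0<z<z_{\max}$ and small $\eta$, Eq.~\eqref{state} can be solved for $\Theta>0$ and gives a stable state. The threshold \eqref{threshold} is thus sharp. The oscillating branch covers detunings from $O(1)$ up to
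\begin{equation}
\Delta_{\max}\simeq wz_{\max}\sqrt{\gamma_+/\gamma_-},
\end{equation}
and throughout this window $I_D\ge I_0F_{\rm th}^2/F^2$.

The window is wide because the lower level fills until its mean field $wN$ nearly cancels the detuning of the pumped level. A stationary state with $a_\pm=0$ cannot do this. It has $n_0\le F^2/\gamma^2$, so its shift is bounded and its current is $O(\eta^2)$ at $\Delta\sim1/\eta$.

A run at fixed large $\Delta$ from an empty gate misses the oscillation. There is then a stationary state $a_0=a_*=O(F/\Delta)$, $a_\pm=0$. When $a_\pm=0$, the distance $|a_0-a_*|$ decays at a rate of at least $\gamma-3U_{00}\max(n_0,|a_*|^2)$, so this state attracts the empty gate. It is also stable against small seeds. Indeed,
\begin{equation*}
\dot n_++\dot n_-\le-2\gamma_+n_+-2\gamma_-n_-+4Kn_0\sqrt{n_+n_-},
\end{equation*}
which is negative definite for $Kn_0<\Gamma$. As on the stationary branch of Ref.~\cite{Paul}, the outcome depends on the history of the drive. Separate runs at fixed bias, such as those of Ref.~\cite{Dowarah}, therefore cannot exclude broadening.

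Next suppose $b>2\beta$. Equations~\eqref{state} and \eqref{current} give
\begin{equation}
G=\frac{\gamma(\beta\gamma+b\rho)}{\beta[(\gamma+\rho)^2+\Theta^2]}+O(\eta).
\end{equation}
Choose
\begin{equation*}
z_0=\frac{\gamma}{2K}\Big(1-\frac{2\beta}b\Big),\qquad d=hz_0 .
\end{equation*}
At $z=z_0$ we have $D=\sigma=0$ and $\rho=\gamma(1-2\beta/b)$. Every $\Theta>0$ is then allowed, and $G\to b^2/[4\beta(b-\beta)]$ as $\eta\to0$ and then $\Theta\to0$.

\emph{For three levels, the bound \eqref{bound} is therefore sharp. It is approached by stable states that can be grown from a seed, and gain is possible for given branching ratios exactly when $\beta_++\beta_->4\beta$.}

At fixed $F$, continuity keeps the state in $\mathcal R$ and the gain near $G_{\max}$ on an interval of $z$ around $z_0$ that does not depend on $\eta$. By Eq.~\eqref{state}, the corresponding interval of $\Delta$ has width of order $1/\eta$. On it the transmission is close to
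\begin{equation}
\mathcal T_{\max}=\mathcal T_0G_{\max}=\frac{(1-\beta)b^2}{b-\beta}.
\end{equation}

We apply this to the potential of Sec.~\ref{sec:potential}, with $4\beta<\delta<1$. Levels below $m$ lie under the source floor and transmit nothing. For $r<1$, Eq.~\eqref{rates} gives $\gamma^S/\gamma^D\le rZ_S/Z_D$ for every level above $m$. For small $r$, every noninteracting resonance thus transmits less than $\delta$. At the same time $b=(1+\beta_+)/2\to1$, so $\mathcal T_{\max}\to1$. Taking $r$, then $\Theta$, and then $\eta$ small proves statements 1 and 3 of the Introduction.

In this example the drain barrier is the lower and wider one. The ordering of heights used in Ref.~\cite{Dowarah}, with the drain barrier higher, corresponds to $r>1$. Equation~\eqref{rates} then gives branching ratios below $\beta$ for all higher levels, so every noninteracting resonance again transmits less than $\delta$. Since $b>1/2$, the oscillating state still reaches $\mathcal T>1/2$. The gain is unbounded for either ordering.

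\subsection{Coherence of the emitted matter wave}

In the oscillating state, Eq.~\eqref{leads} describes three drain waves with energies $\mu+\epsilon^2\Delta+k\Omega$, where
\begin{equation*}
\Omega=\omega+\epsilon^2\nu .
\end{equation*}
Their densities $\epsilon^2\varrho_k$, with $\varrho_k=(s_k^D)^2n_k$, are all nonzero. The coefficient of $e^{-i\Omega t}$ in the drain density is the sum of the $(+,0)$ and $(0,-)$ beats. These have different spatial periods, because $v_+^D-v_0^D\ne v_0^D-v_-^D$. The squared modulus of this coefficient, averaged over detector position, is therefore
\begin{equation}
\epsilon^4\varrho_0(\varrho_++\varrho_-)>0,
\end{equation}
and it does not decay in time.

Equation~\eqref{approx} implies $\int\big||\psi|^2-|\Psi_0|^2\big|\,dx\to0$ uniformly in time. The true density thus contains this line, with a relative error that vanishes on average over the emitted beam. The frequency is set by the gate, and the phase is not imposed by the input. Together with Secs.~\ref{sec:osc} and \ref{sec:onset}, this proves statement 2.

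For $m=1$, the gate holds a large ground-state condensate with $|a_0/a_-|=O(\eta^{1/2})$ and $|a_+/a_-|=\eta$. For harmonic oscillator functions, and to first order in $\eta^{1/2}$, this is a displaced ground state in dipole oscillation. That is the form assumed in Ref.~\cite{Anderson}.

\section{Conclusion}

We have shown that interactions alone can produce sustained emission at the gate frequency, a broadened tunneling window, and current gain in the zero-temperature GPE. Neither thermal atoms nor correlations beyond mean field are needed. The oscillation has the threshold \eqref{threshold}, grows from a small seed, and approaches the optimal gain \eqref{bound}.

The two earlier pictures describe different regimes. Without interactions, a monochromatic source produces resonant tunneling and only a transient beat, in line with the single-particle interpretation of Ref.~\cite{Dowarah}. Above threshold, a gate condensate forms, couples the two levels above it, and keeps the pumped level near resonance, much as Ref.~\cite{Anderson} anticipated. The finding that the noninteracting transistor performs best is therefore not a general property of the GPE.

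Our results are asymptotic. They require opaque barriers, three levels tuned to nearly equal spacing, and a lower level that lives much longer than the upper one. Stability holds for all times in Eq.~\eqref{modes}, and for any prescribed number of lifetimes in the GPE. A dense or thermal source, and the linewidth caused by quantum noise, remain to be treated. The results also suggest an experimental test: sweep the source chemical potential slowly upward through a resonance, and look for a hysteretic drain current accompanied by sidebands one gate quantum above and below the incident energy.

\end{document}
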